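# Exact and all-order results for the vertex corrections in the noisy Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the three-point function that closes the Dyson equation of the stationary noisy Burgers equation with its mode-coupling factorization. The difference, the vertex correction, was estimated to two-loop order by Frey, Täuber, and Hwa. Here it is treated without truncation. At zero external momentum, the ratio of the exact and factorized functions lies between two universal positive constants, for every loop momentum, time, and coupling strength. When the external leg is slow compared with the loop, we obtain the three-point function in closed form across the whole crossover from weak to strong coupling. Its perturbation series contains no contribution of even loop order, which extends the known two-loop cancellation to all orders. At strong coupling the ratio tends to a universal number, given by a single integral over the Prähofer–Spohn scaling function.

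## I. INTRODUCTION

The one-dimensional Kardar–Parisi–Zhang (KPZ) equation [1],

$$
\partial_t h=\nu\,\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\xi ,\qquad
\mathbb E[\xi(x,t)\xi(x',t')]=2D\,\delta(x-x')\delta(t-t'),
\tag{1.1}
$$

is a standard testing ground for self-consistent closures. The slope $u=\partial_xh$ obeys the noisy Burgers equation, and its stationary state is white noise of strength $A=D/\nu$. We consider the Cole–Hopf solution in this state, on the line, with $h(0,0)=0$. We write $S(x,t)=A^{-1}\mathbb E[u(x,t)u(0,0)]$ and denote its Fourier transform by $G(k,t)$. The coupling $g=\lambda^2D/\nu^3$ sets the crossover length $x_0=4/g$ and the crossover time $t_0=x_0^2/2\nu$.

*The closure problem.* The evolution of $G$ involves the third cumulant

$$
\mathcal T(q_1,q_2;t)=\frac1{\lambda A^2}\int dy_1dy_2\,e^{iq_1y_1+iq_2y_2}\,
\mathbb E\big[h(0,t)\,u(y_1,0)\,u(y_2,0)\big]_c ,
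\tag{1.2}
$$

which is the dressed vertex with its legs attached. With $\int_q=\int dq/2\pi$, the exact Dyson equation is

$$
\partial_tG(k,t)=-\nu k^2G(k,t)-\frac{\lambda^2A}{2}\,k^2\int_q\mathcal T(k-q,q;t).
\tag{1.3}
$$

Mode-coupling theory [2,3] keeps the vertex bare and replaces $\mathcal T$ by

$$
\mathcal T_{\rm mc}(k-q,q;t)=\int_0^tds\,G(k,t-s)\,G(k-q,s)\,G(q,s).
\tag{1.4}
$$

If the exact $G$ is inserted here, $\mathcal T-\mathcal T_{\rm mc}$ is the sum of all vertex corrections. The channel $k=0$ determines the Green–Kubo integral. In this channel we measure the corrections by the *vertex factor*

$$
V(q,t)=\frac{\mathcal T(-q,q;t)}{\int_0^tds\,G(q,s)^2}.
\tag{1.5}
$$

*Earlier work on the vertex.* Frey, Täuber, and Hwa [3] showed that the singular two-loop terms cancel. They also found a two-loop vertex correction of order one which changes the damping by only a few percent. They proposed a resummation of the higher orders as the next step.

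The two-point function has since been determined exactly [4,5], and its $t^{2/3}$ spreading has been proved [6]. The scaling function has second moment $0.510523$, against $0.4638$ in mode-coupling theory [4,7].

Much less is known about the vertex. Ward identities fix it when a leg carrying the field $u$ has zero momentum, and the nonperturbative renormalization group provides approximations [8]. The short-time expansion of Ref. [9] applies at the KPZ fixed point when all three legs are slow. Closest to the present work, Mallick and Prolhac [10] computed the infinite-time height shift on a ring, at the fixed point, to second order in the amplitude of the initial profile.

*Directed polymers.* Our tool is the distance between the endpoints of two polymers in the same environment. Its power-law distribution was predicted by Hwa and Fisher [11]. For the static problem of a Brownian potential it was computed by Monthus and Le Doussal [12]. For point-to-line polymers, Das and Zhu [13] proved that the endpoint measure localizes as in that static problem, and Dunlap, Gu, and Li [14] deduced the limiting distance distribution.

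The loop integral in Eq. (1.3) requires more. It is dominated by distances that grow with time and occur with vanishing probability. We therefore need estimates that are uniform in distance and time, jointly with the position of the polymer.

*Results.* (i) There are universal constants $c,C>0$ such that

$$
c\le V(q,t)\le C\qquad\text{for all } q,\ t>0,\ \lambda,\ \nu,\ D .
\tag{1.6}
$$

(ii) Let $t/t_0\to\infty$ and put $\ell=x_0(t/t_0)^{2/3}$. Suppose that $|k|\ell$ stays bounded and $|q|\ell\to\infty$, with $qx_0$ otherwise arbitrary. Then

$$
\mathcal T(k-q,q;t)=\big[G(k,t)+o(1)\big]\,\mathcal T_*(q),
\tag{1.7}
$$

$$
\mathcal T_*(q)=\frac{\sqrt2}{|\lambda|\sqrt A\,|q|^{3/2}}+2t_0\,{\rm Re}\,\psi''\!\Big(1+\sqrt{i|q|x_0}\Big),
\tag{1.8}
$$

where $\psi$ is the digamma function.

(iii) The expansion of $\mathcal T_*$ contains only even powers of $g$. Thus, in this limit, the self-energy integrand receives no contribution at any even loop order.

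*Outline.* Section II expresses $\mathcal T$ through two polymer replicas and collects the identities we need. Section III derives the results above and treats strong coupling and finite size. Section IV summarizes. The long-time limit and the static two-replica problem are worked out in Appendices A and B.

## II. RESULTS FROM THE POLYMER REPRESENTATION

From now on we measure lengths in $x_0$, times in $t_0$, and heights in $2\nu/\lambda$. This gives $\nu=D=1/2$ and $\lambda=A=1$. The letters $c$ and $C$ denote positive numerical constants, which may change from line to line.

### A. Endpoint distribution

The initial height $B(y)$ is a two-sided Brownian motion. The Cole–Hopf solution is

$$
h(0,t)=\ln Z,\qquad Z=\int dy\,e^{B(y)+F(y)},\qquad \mu(y)=Z^{-1}e^{B(y)+F(y)} .
\tag{2.1}
$$

Here $e^{F(y)}$ is the partition function of a polymer from $(0,t)$ to $(y,0)$. The process $F$ is independent of $B$ and reflection symmetric in law, and $F(y)+y^2/2t$ is stationary in $y$ [15].

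Angular brackets denote averages over independent samples $Y,Y_1,Y_2$ of $\mu$, and semicolons denote cumulants. We put $\Delta=Y_2-Y_1$ and write $P$ for probabilities under $\mathbb E\langle\cdot\rangle$.

Gaussian integration by parts turns each factor $u(y,0)$ into a derivative with respect to the initial slope. The derivatives of $\ln Z$ are cumulants of $\mu$. One derivative gives the known identity [16]

$$
S(y,t)=\mathbb E\,\mu(y),\qquad G(k,t)=\mathbb E\langle e^{ikY}\rangle .
\tag{2.2}
$$

Two derivatives give

$$
\mathcal M(y_1,y_2;t)\equiv\mathbb E\big[h(0,t)u(y_1,0)u(y_2,0)\big]_c
=\mathbb E\langle \mathbf 1_{Y>y_1};\mathbf 1_{Y>y_2}\rangle .
\tag{2.3}
$$

In Fourier space, with $q_1=k-q$ and $q_2=q$, this becomes

$$
\mathcal T(q_1,q_2;t)=-\frac{\mathbb E\langle e^{iq_1Y};e^{iq_2Y}\rangle}{q_1q_2}
=\frac{\mathbb E\big\langle e^{ikY_1}(1-e^{iq\Delta})\big\rangle}{q(q-k)} .
\tag{2.4}
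$$

For Gaussian $Y$ of variance $t$, Eq. (2.4) reduces to Eq. (1.4) with bare propagators.

### B. Ward identities

Adding $vy$ to $B$ translates the law of $\mu$ by $vt$ [17]. This follows by completing the square in $F$ and using the stationary increments of $B$. The second moment of $S$ is finite [6], so we may differentiate twice in $v$ to obtain

$$
\mathbb E\langle Y;e^{iqY}\rangle=iqt\,G(q,t),\qquad
\mathbb E\langle Y;Y;e^{iqY}\rangle=-q^2t^2G(q,t),\qquad
\mathbb E\langle\Delta^2\rangle=2t .
\tag{2.5}
$$

In particular $\mathcal T(k,0;t)=t\,G(k,t)$, and hence $V(0,t)=1$.

### C. Dyson equation

The time-reversed stationary slope solves the Burgers equation with the opposite sign of the nonlinearity. Its noise is a martingale in the reversed filtration, and the time integral of $u^2$ is the mean-square limit of mollified squares [18].

We multiply the reversed equation by its initial value and average. The noise drops out. The nonlinear term involves $\mathbb E[u(x,t)u^2(y,0)]=\partial_x\mathcal M(y-x,y-x;t)$, and the mollification can be removed because $\mathcal M$ is bounded and continuous. Thus, in the sense of distributions,

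$$
\partial_tS(y,t)=\tfrac12\,\partial_y^2\big[S(y,t)+\mathcal M(y,y;t)\big].
\tag{2.6}
$$

Its Fourier transform is Eq. (1.3). For $\sigma^2(t)=\int dy\,y^2S(y,t)$, the limit $k\to0$ gives

$$
\frac{d\sigma^2}{dt}=1+\int_q\mathcal T(-q,q;t)=1+\tfrac12\,\mathbb E\langle|\Delta|\rangle .
\tag{2.7}
$$

## III. MODE COUPLING THEORY AND VERTEX CORRECTIONS

### A. A uniform bound on the replica distance

Let $I$ and $J$ be bounded intervals with disjoint interiors. Let $b_J$ be the Brownian bridge obtained by subtracting from $B$ its chord over $J$, and let $Z(I)$ be the integral (2.1) restricted to $I$. Then

$$
\mu(I)\le\frac{Z(I)}{Z(\mathbb R\setminus J)}\le\mu(I\cup J).
$$

The second inequality holds because adding $Z(J)$ to the numerator and denominator increases a fraction that is below one. The middle expression is independent of $b_J$. Hence, for every nonnegative functional $\Psi$,

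$$
\mathbb E\big[\mu(I)\,\Psi(b_J)\big]\le\mathbb E\Psi(b_J)\;\mathbb E\mu(I\cup J).
\tag{3.1}
$$

Now take $I=[a-r,a]$ and $J=[a,a+4r]$, and let $\eta$ be the tent function of height one on $J$. The Gaussian variable $\zeta=\int\eta'\,dB=b_J(a+2r)/r$ has variance $1/r$. Since $\eta$ vanishes on $I$, integration by parts gives $\mathbb E[\zeta\,\mu(I)]=-\mathbb E[\mu(I)\langle\eta\rangle]$. Equation (3.1) with $\Psi=\max(-\zeta,0)$ then yields

$$
\mathbb E\big[\mu(I)\langle\eta\rangle\big]\le(2\pi r)^{-1/2}\,\mathbb E\mu(I\cup J).
$$

We integrate over $a$. The right side becomes $5r(2\pi r)^{-1/2}$. The left side is at least $(r/4)\,P(r\le\Delta\le4r)$, because the tent has area at least $r/4$ over any subinterval of $J$ of length $r$. Summing over the scales $4^jr$ and both signs of $\Delta$, we find

$$
P(|\Delta|\ge r)\le 32\,r^{-1/2}\qquad\text{for all } r,t>0 .
\tag{3.2}
$$

No property of $F$ other than its independence of $B$ has been used.

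### B. Upper bound to all orders

Define

$$
\tau(q)=\min\{q^{-2},|q|^{-3/2}\},\qquad \tau(q,t)=\min\{t,\tau(q)\}.
$$

By Eq. (2.4),

$$
\mathcal T(-q,q;t)=q^{-2}\,\mathbb E\langle1-\cos q\Delta\rangle .
\tag{3.3}
$$

This is at most $t$ by Eq. (2.5). It is at most $q^{-2}$ because $\langle\cos q\Delta\rangle=|\langle e^{iqY}\rangle|^2\ge0$. Finally, $1-\cos x\le\min(x^2/2,2)$ and Eq. (3.2) bound it by

$$
\int_0^{2/|q|}dr\,r\,P(|\Delta|>r)\le61\,|q|^{-3/2}.
$$

The Cauchy–Schwarz inequality for the covariance in Eq. (2.4) extends these bounds to arbitrary external momentum:

$$
|\mathcal T(q_1,q_2;t)|\le61\sqrt{\tau(q_1,t)\,\tau(q_2,t)} .
\tag{3.4}
$$

Next we estimate the mode-coupling expression. Using Eq. (3.2) for $r<t^{2/3}$ and $P(|\Delta|>r)\le2t/r^2$ for larger $r$, we get

$$
\mathbb E\langle|\Delta|\rangle\le66\,t^{1/3},\qquad \sigma^2(t)\le t+25\,t^{4/3}.
\tag{3.5}
$$

The second bound follows from Eq. (2.7) and recovers the upper bound of Ref. [6]. It implies $G(q,s)\ge1-q^2\sigma^2(s)/2\ge1/2$ for $s\le\tau(q)/16$.

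For the decay of $G$ we use the elementary bounds $|\langle Y;e^{iqY}\rangle|\le\langle|\Delta|\rangle$ and $|\langle Y;Y;e^{iqY}\rangle|\le\langle\Delta^2\rangle$. Inserted into Eq. (2.5), they give

$$
|G(q,s)|\le\min\Big\{1,\ \frac{66}{|q|\,s^{2/3}},\ \frac{2}{q^2s}\Big\}.
\tag{3.6}
$$

The two estimates on $G$ combine to

$$
c\,\tau(q,t)\le\int_0^tds\,G(q,s)^2\le C\,\tau(q,t).
\tag{3.7}
$$

Equations (3.4) and (3.7) establish the upper bound in Eq. (1.6).

### C. Closed form for a slow external leg

In Appendix A we prove Eq. (1.7) with

$$
\mathcal T_*(q)=q^{-2}\int dr\,\rho_*(r)\,(1-\cos qr),
$$

where $\rho_*$ is the distance distribution of two particles in an infinitely deep Brownian well. This static distribution is known [12,14]. Appendix B derives it in the form

$$
\rho_*(r)=2\pi^2\int_0^\infty dp\,\frac{p^5\cosh\pi p}{\sinh^3\pi p}\,e^{-p^2|r|}.
\tag{3.8}
$$

Integrating over $r$ gives

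$$
\mathcal T_*(q)=4\pi^2\int_0^\infty\frac{p^3\cosh\pi p}{\sinh^3\pi p}\,\frac{dp}{p^4+q^2}.
\tag{3.9}
$$

To evaluate this integral, put $n(p)=(e^{2\pi p}-1)^{-1}$, so that $n''=\pi^2\cosh\pi p/\sinh^3\pi p$. Binet's formula reads

$$
\psi(z)=\ln z-\frac1{2z}-2\int_0^\infty dp\,\frac{p\,n(p)}{p^2+z^2},\qquad {\rm Re}\,z>0 .
$$

We differentiate twice in $z$. Acting on $p/(p^2+z^2)$, the operator $\partial_z^2$ equals $-\partial_p^2$. We subtract $p/z^2$ from this function, which leaves its second $p$ derivative unchanged, and integrate by parts twice. The boundary terms vanish, and

$$
\psi''(z)+\frac1{z^2}+\frac1{z^3}=-\frac2{z^2}\int_0^\infty dp\,\frac{p^3\,n''(p)}{p^2+z^2}.
$$

At $z^2=i|q|$ the real part of the right side is $\mathcal T_*/2$, while $z^{-2}$ is imaginary. With $\psi''(z)=\psi''(1+z)-2/z^3$ we arrive at

$$
\mathcal T_*(q)=\sqrt2\,|q|^{-3/2}+2\,{\rm Re}\,\psi''\!\big(1+\sqrt{i|q|}\big).
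\tag{3.10}
$$

Restoring units gives Eq. (1.8).

*Weak coupling.* We expand $(p^4+q^2)^{-1}$ in Eq. (3.9) and use $\int_0^\infty p^{2m-1}n(p)\,dp=|B_{2m}|/4m$, where $B_{2m}$ are the Bernoulli numbers. In the original units,

$$
2\nu q^2\,\mathcal T_*(q)\sim\sum_{j\ge0}(-1)^j\,2(4j+3)B_{4j+2}\Big(\frac g{4q}\Big)^{2j}
=1-\frac13\Big(\frac g{4q}\Big)^2+\frac53\Big(\frac g{4q}\Big)^4-\dots
\tag{3.11}
$$

The series diverges. Since the weight in Eq. (3.9) is positive, the error of each partial sum is smaller than the first omitted term.

A term of order $g^n$ in $\mathcal T$ enters the self-energy at $n+1$ loops. Equation (3.11) therefore shows that propagator and vertex corrections cancel at two, four, six, and all further even numbers of loops.

The first cancellation can be checked against the two-loop integrals in Sec. II C of Ref. [3]. We send the external momentum to zero, symmetrize in the loop momentum $q$, and divide by the one-loop integrand. The propagator and vertex terms become, respectively,

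$$
-2\int_p\frac1{\frac32q^2+2p^2}=-\frac1{\sqrt3\,|q|},\qquad
2q\;{\rm P.V.}\!\int_p\frac1{p\,(p^2-pq+q^2)}=\frac1{\sqrt3\,|q|}.
$$

Their sum vanishes, as required.

*Strong coupling.* For small $q$, Eq. (3.10) gives

$$
\mathcal T_*(q)=\sqrt2\,|q|^{-3/2}-4\zeta(3)+O(|q|^{1/2}).
\tag{3.12}
$$

In the scaling limit $G(q,s)$ converges to $\hat f\big(q(\sqrt2\,s)^{2/3}\big)$, where $\hat f$ is the Fourier transform of the Prähofer–Spohn function $f$ [4,5]. Equation (3.6) allows us to take this limit under the integral in Eq. (1.5). Hence, whenever $q\to0$ and $|q|t^{2/3}\to\infty$,

$$
V(q,t)\to V_*=\frac43\left[\int_0^\infty ds\,\sqrt s\;\hat f(s)^2\right]^{-1}.
\tag{3.13}
$$

This is the fully resummed vertex factor at the strong-coupling fixed point, for loop momenta large compared with the external scale.

Equation (3.13) is exact. For an estimate of its size, we replace $f$ by a Gaussian of the same variance $m=0.510523$. This approximation reproduces the published value of $\int|y|f\,dy$ [4] to within one percent. The integral in Eq. (3.13) becomes $\frac12\Gamma(\frac34)\,m^{-3/4}\approx1.01$, so that $V_*\approx1.3$.

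### D. Lower bound to all orders

By Eq. (3.7) it remains to show that $\mathcal T(-q,q;t)\ge c\,\tau(q,t)$. The inequality $1-\cos nx\le n^2(1-\cos x)$ and Eq. (3.3) give

$$
\mathcal T(-q,q;t)\ge\mathcal T(-nq,nq;t),\qquad n=1,2,\dots
\tag{3.14}
$$

*Long times.* Equation (3.9) is positive and continuous, so Eqs. (3.11) and (3.12) imply $\mathcal T_*(q)\ge c\,\tau(q)$. By Eq. (1.7) there are numbers $t_1,M\ge1$ such that $\mathcal T(-q,q;t)\ge\mathcal T_*(q)/2$ for $t\ge t_1$ and $|q|t^{2/3}\ge M$.

For smaller $q\ne0$, choose $n$ with $M\le n|q|t^{2/3}\le2M$. Equation (3.14) then gives $\mathcal T(-q,q;t)\ge c\,\tau(nq)\ge c\,t$.

*Short times.* Let $t\le t_1$. After rescaling lengths by $\sqrt t$, the problem is the one at unit time with both $B$ and the noise multiplied by $t^{1/4}$. The convergent chaos expansion of $e^F$ [15] shows that $e^{B+F}$, as an element of $L^1$, is continuous in mean in this factor, including at zero. The densities of $\Delta/\sqrt t$ for $0\le t\le t_1$ therefore form a compact subset of $L^1$.

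Each of their Fourier transforms is below one away from the origin and vanishes at infinity. By compactness, $\mathbb E\langle1-\cos q\Delta\rangle\ge c$ for $|q|\sqrt t\ge1$, so $\mathcal T(-q,q;t)\ge c\,q^{-2}$ in this range. For smaller $q$, Eq. (3.14) with $1\le n|q|\sqrt t\le2$ gives $\mathcal T(-q,q;t)\ge c\,t$.

This completes the proof of Eq. (1.6). By Eq. (2.7), the running Green–Kubo integral $d\sigma^2/dt-1$ also lies within fixed multiples of its factorized value at every time.

### E. Finite-size effects

On a ring of length $L$, Eq. (3.3) holds for $q=2\pi n/L$ with $n\ne0$. As $t\to\infty$ the increments of $F$ converge in law to those of a Brownian bridge [19], independent of $B$. Thus $\mathcal T(-q,q;t)$ tends to

$$
\mathcal T_L(q)=q^{-2}\int_0^Ldr\,\rho_L(r)\,(1-\cos qr),
\tag{3.15}
$$

where $\rho_L$ is given for every $L$ by Eq. (B3).

For $L\to\infty$ at fixed $n\ge1$ we insert Eq. (B5). An integration by parts and the Poisson integral for $J_1$ give

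$$
\int_0^1dx\,\frac{1-\cos2\pi nx}{[x(1-x)]^{3/2}}=4\pi^2n\,(-1)^{n+1}J_1(\pi n),
$$

so that

$$
\mathcal T_L(2\pi n/L)\simeq\frac{L^{3/2}}{2\sqrt\pi}\,\frac{|J_1(\pi n)|}{n}.
\tag{3.16}
$$

This limit reproduces the coefficient of Ref. [10], up to the factor $1/\sqrt2$ that arises because our initial height is itself Brownian. For large $n$ it matches the leading term of Eq. (3.12).

## IV. SUMMARY AND CONCLUSIONS

The two-loop analysis of Ref. [3] indicated that the vertex corrections of the noisy Burgers equation are of order one. We have shown that this holds for their complete sum. At zero external momentum the factorization is correct within universal constant factors, separately for each loop momentum and time, and the upper bound (3.4) covers all external momenta. For a slow external leg the sum is given by Eqs. (1.7) and (1.8). In that limit the two-loop cancellation is the first member of an infinite sequence.

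The results also suggest why the effect on the correlation function is small; this paragraph is an interpretation only. The vertex factor equals one at $q=0$ and tends to $V_*\approx1.3$ for fast loops. If $S$ has a fixed shape and width $w$, Eq. (2.7) takes the form $d^2w^2/dt^2\propto\bar V/w$, with $\bar V$ an average of $V$. The width then depends only on $\bar V^{1/3}$. The five percent difference between the exact and mode-coupling widths [4] corresponds to $\bar V\approx1.15$, between the two limiting values.

Several questions remain. The constants in Eq. (1.6) are far from optimal, and we do not know whether $V\ge1$ everywhere. We have no closed form when the loop and external scales are comparable. Finally, all our arguments use the Brownian stationary state and are restricted to one dimension.

## APPENDIX A: LONG-TIME LIMIT OF THE THREE-POINT FUNCTION

Put $\ell=t^{2/3}$ and

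$$
K=\mathbb E\big\langle e^{ikY_1}(1-e^{iq\Delta})\big\rangle .
$$

By Eq. (2.4) and reflection symmetry, it suffices to consider sequences with $t\to\infty$, $k\ell\to\kappa$, $q\ell\to\infty$, and $q\to q_0\in[0,\infty]$. We show that each has a subsequence along which $K/(q^2\mathcal T_*(q))-G(k,t)\to0$.

The first two steps adapt the use of the Gibbs property and of Bessel processes in Ref. [13]. The last step treats $q_0=0$, where $K$ is determined by rare events.

*Reduction to a fixed law.* By Eq. (3.5), the mean mass of $\mu$ outside $[-N\ell,N\ell]$ is $O(N^{-2})$. In averages of bounded quantities we may therefore condition $\mu$ on this window and let $N\to\infty$ afterwards. Define

$$
\bar B(y)=\ell^{-1/2}B(\ell y),\qquad \bar F(y)=\ell^{-1/2}\big[F(\ell y)+t/24\big].
$$

We use two published facts.

1. The curve $\bar F$ can be coupled to a second curve $\bar F_2$ with the following property [20]. Given $\bar F_2$ and the values of $\bar F$ outside an interval, $\bar F$ on that interval is a Brownian bridge reweighted by $\exp\{-\int dy\,e^{\sqrt\ell(\bar F_2-\bar F)}\}$.
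2. The pair $(\bar F,\bar F_2)$ is tight as $t\to\infty$, and every subsequential limit satisfies $\bar F>\bar F_2$ everywhere (Theorem 1.5 of Ref. [21]).

Apply these on $[-N-1,N+1]$. Pass to a subsequence, realized so that $\bar F_2$ and the two boundary values converge almost surely. Touching without crossing has probability zero for a Brownian bridge [20]. The weight therefore tends to the indicator that the bridge stays above the limiting $\bar F_2$, an event of positive probability.

By dominated convergence, the conditional law of $\bar F$ minus its chord converges in total variation. The chord converges as well, and on $[-N,N]$ the difference from its limit is a vanishing Cameron–Martin shift.

Hence the joint law of the increments of $(\bar B,\bar F)$ on $[-N,N]$ converges in total variation to a law $\mathbb Q$. This law is absolutely continuous with respect to that of two independent Brownian motions. In bounded averages we may replace the true law by $\mathbb Q$.

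*Magnification at the maximum.* Let $W=\bar B+\bar F$ and $W^\perp=\bar B-\bar F$, and let $y_*$ be the maximizer of $W$ on $[-N,N]$. Write

$$
W(y_*+s)-W(y_*)=-\sqrt2\,R(s),\qquad W^\perp(y_*+s)-W^\perp(y_*)=\sqrt2\,\beta(s).
$$

For Brownian $\bar B$ and $\bar F$, the processes $W$ and $W^\perp$ are independent. Given $y_*$, the two branches of $R$ are then independent Brownian meanders, whose laws have densities with respect to the three-dimensional Bessel process [22].

After extending the paths to the whole line, the law of $(y_*,R,\beta)$ under $\mathbb Q$ thus has a fixed integrable density with respect to a product law. In that product law $y_*$ is uniform, $R$ is a two-sided three-dimensional Bessel process, and $\beta$ is a two-sided Brownian motion.

The magnification $X_b(s)=\sqrt b\,X(s/b)$ preserves the product law of $(R,\beta)$ and is mixing, as Brownian scaling is. For every bounded measurable $\Phi$ we therefore have

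$$
\mathbb E_{\mathbb Q}\big[e^{i\kappa y_*}\Phi(R_b,\beta_b)\big]\to
\mathbb E_{\mathbb Q}\big[e^{i\kappa y_*}\big]\;\mathbb E\,\Phi(R,\beta),\qquad b\to\infty,
\tag{A1}
$$

where the last expectation refers to the product law.

Seen from $\ell y_*$, the conditioned measure $\mu$ is proportional to $e^{-\sqrt2R_\ell}$ on an interval that exhausts the line. The integral of $e^{-\sqrt2R}$ over the line is almost surely finite. The total variation distance between this measure and

$$
\mu_*(y)=\frac{e^{-\sqrt2R_\ell(y)}}{\int dy'\,e^{-\sqrt2R_\ell(y')}}
\tag{A2}
$$

therefore tends to zero in probability. In particular, $Y-\ell y_*$ stays bounded in probability. We may replace $e^{ikY}$ by $e^{i\kappa y_*}$, and $G(k,t)$ tends to $\mathbb E_{\mathbb Q}e^{i\kappa y_*}$ up to $O(N^{-2})$.

*The case $q_0>0$.* We apply Eq. (A1) with $b=\ell$ to the functional $1-|\int\mu_*e^{iq_0y}dy|^2$, which is understood to equal one if $q_0=\infty$. Replacing $q$ by $q_0$ is justified by the continuity and decay of the Fourier transform of $\mu_*$. By Appendix B, the mean of this functional under the product law is $\lim q^2\mathcal T_*(q)>0$. This proves the claim.

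*The case $q_0=0$.* Let $\eta(s)$ be $1-e^{is}$ multiplied by a smooth even cutoff. The cutoff is supported in $\delta\le|s|\le1/\delta$ and equals one on $2\delta\le|s|\le1/(2\delta)$. By Eq. (3.2), replacing $1-e^{iq\Delta}$ by $\eta(q\Delta)$ changes $K$ by at most $C\sqrt{\delta q}$.

We integrate by parts in $B$ at a fixed position $a$ of the first replica. Since $\eta(0)=0$,

$$
\mathbb E\big\langle e^{ikY_1}\eta(q\Delta)\big\rangle=-\sqrt q\;\mathbb E\big\langle e^{ikY}\zeta_Y\big\rangle,
\qquad
\zeta_a=-\sqrt q\int ds\,\eta''(s)\,B(a+s/q).
\tag{A3}
$$

A probability of order $\sqrt q$ has thus been converted into the mean of a variable of order one.

To see that this variable is uniformly integrable, consider the part of $\eta$ supported on $s>0$; the other part is treated in the same way. Tile the line by intervals $I$ of length $\delta/q$, and let $J$ be the interval of length $1/(\delta q)$ adjacent to $I$ on the right. For $a\in I$ the integral in Eq. (A3) involves only $J$, and it vanishes on affine functions. It is therefore bounded by $C_\delta\sqrt q\,\sup|b_J|$. Applying Eq. (3.1) and summing over the tiles, we obtain

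$$
\mathbb E\langle|\zeta_Y|^2\rangle\le C_\delta\qquad\text{uniformly in } q \text{ and } t .
\tag{A4}
$$

We may consequently truncate $\zeta_Y$ at a fixed level, use the two preceding steps, and remove the truncation at the end.

Because $q\ell\to\infty$, the range of $B$ entering $\zeta_Y$ lies inside the window with probability tending to one. Because $q(Y-\ell y_*)\to0$ in probability, $\zeta_Y$ may be replaced by

$$
\zeta_{\ell y_*}=\frac1{\sqrt2}\int ds\,\eta''(s)\big[R_b(s)-\beta_b(s)\big],\qquad b=q\ell\to\infty .
$$

Under the product law $\mathbb ER(s)=\sqrt{8|s|/\pi}$. Two integrations by parts show that the mean of $\zeta_{\ell y_*}$ is $-(2\sqrt\pi)^{-1}\int\eta(s)|s|^{-3/2}ds$. Equations (A1) and (A3) now give

$$
\frac K{\sqrt q}=G(k,t)\,\frac1{2\sqrt\pi}\int ds\,\frac{\eta(s)}{|s|^{3/2}}+O(\sqrt\delta)+o(1).
$$

As $\delta\to0$ the coefficient of $G$ tends to

$$
\frac1{2\sqrt\pi}\int ds\,\frac{1-\cos s}{|s|^{3/2}}=\sqrt2 .
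$$

By Eq. (3.12) this equals $\lim_{q\to0}q^{3/2}\mathcal T_*(q)$, which completes the proof of Eq. (1.7).

## APPENDIX B: TWO REPLICAS IN A BROWNIAN POTENTIAL

We use the Liouville quantum mechanics method, as in Ref. [12]. On the ring, $W=B+F$ is in the long-time limit a Brownian bridge of variance two per unit length. The density of $\Delta$ is

$$
\rho_L(r)=L\,\mathbb E\big[e^{W(0)+W(r)}Z^{-2}\big],\qquad Z=\int_0^Ldy\,e^{W(y)} .
$$

We write $Z^{-2}=\int dw\,e^{2w}\exp(-e^wZ)$ and apply the Feynman–Kac formula to the path $w+W$. This gives

$$
\rho_L(r)=L\sqrt{4\pi L}\;{\rm Tr}\big[e^we^{-rH}e^we^{-(L-r)H}\big],\qquad H=-\partial_w^2+e^w .
\tag{B1}
$$

The eigenfunctions of $H$ are $\phi_p(w)=K_{2ip}(2e^{w/2})$, with eigenvalues $p^2$, $p>0$. Their spectral measure is the Kontorovich–Lebedev measure $\omega(dp)=4\pi^{-2}p\sinh(2\pi p)\,dp$. The standard integral of a product of two $K$ functions gives

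$$
E(p,p')\equiv\int dw\,e^w\phi_p\phi_{p'}
=\frac{\pi^2(p^2-p'^2)}{4\sinh\pi(p+p')\,\sinh\pi(p-p')}\le\frac14 .
\tag{B2}
$$

Hence

$$
\rho_L(r)=2\sqrt\pi\,L^{3/2}\iint\omega(dp)\,\omega(dp')\,E(p,p')^2\,e^{-rp^2-(L-r)p'^2}.
\tag{B3}
$$

The limits we need follow by dominated convergence from Eq. (B2) and

$$
\int\omega(dp)\,e^{-rp^2}=2\pi^{-1/2}r^{-3/2}e^{\pi^2/r}.
\tag{B4}
$$

*Fixed $r$.* As $L\to\infty$, the $p'$ integral concentrates at zero. Thus $\rho_L(r)\to4\int\omega(dp)\,E(p,0)^2e^{-rp^2}$, which is Eq. (3.8). Its total mass is $4\int p^3n''\,dp=24\int p\,n\,dp=1$, so the convergence on $(-L/2,L/2)$ also holds in $L^1$.

This limit is the distance distribution of the measure (A2); see also Refs. [12,14]. Indeed, the bridge seen from its maximum is minus a Brownian excursion [22]. The first and last thirds of the excursion have a joint density with respect to two independent Bessel processes, and the middle third carries vanishing Gibbs weight. The magnification argument of Appendix A therefore applies unchanged.

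*Macroscopic $r$.* For $r=xL$ with $0<x<1$, both integrals concentrate at zero, where $E=1/4$. Thus

$$
\rho_L(xL)\simeq\frac{L^{-3/2}}{2\sqrt\pi}\,[x(1-x)]^{-3/2}.
\tag{B5}
$$

By Eqs. (B2)–(B4), a constant multiple of the right side dominates $\rho_L$ for $1\le r\le L-1$. The remaining range contributes only $O(L^{-2})$ to $\int\rho_L(1-\cos qr)\,dr$ at $q=2\pi n/L$. This justifies Eq. (3.16).
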